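\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsmath, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Al}{\mathcal A_\ell}
\newcommand{\ff}{\mathbf f}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Ut}{\widetilde{\mathbf U}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}

\begin{document}

\title{The Shapovalov form and quantum Frobenius.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Lusztig's quantum Frobenius homomorphism exists. The rank one commutation relations identify a Shapovalov form at a root of unity with one at a quasiclassical parameter, and the nondegeneracy of the latter takes care of all other relations. The argument applies to every Cartan datum and every root of unity, the divisible case included.
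\end{abstract}

\maketitle

\section{Introduction}

The Frobenius endomorphism of a split semisimple group in characteristic $p$ acts on the hyperalgebra by a simple rule: a divided power $e_i^{(n)}$ goes to $e_i^{(n/p)}$ if $p$ divides $n$, and to zero if it does not. Lusztig \cite{L89}, \cite{L90} found that the same rule defines a homomorphism $Fr$ in characteristic zero, from a quantum group at a root of unity to an enveloping algebra. It has become a basic tool in representation theory and in the geometry of Schubert varieties (see for example \cite{KL}).

The difficulty in constructing $Fr$ is that at a root of unity the divided powers satisfy many relations which do not follow from the Serre relations, and all of them must be respected. Lusztig's treatment in \cite[Chapter 35]{L93} goes through higher order Serre relations and a tensor product decomposition of the positive part, and it places two restrictions on the Cartan datum and the root of unity. A twisted version of that argument appears in \cite{LTV}. Lentner \cite{Le} handles the positive part in finite type at all roots of unity, using Nichols algebras and reduction to rank two. McGerty \cite{McG} obtains $Fr$ for every Cartan datum in the nondivisible case. He realizes the positive part inside Hall algebras of a quiver with automorphism, and compares point counts over $\mathbb F_q$ and $\mathbb F_{q^\ell}$ for infinitely many $q$.

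In this paper we show that these relations need never be examined. Let $x$ and $y$ be polynomials in the divided powers $F_i^{(n)}$ and $E_i^{(n)}$ respectively. The constant term of $yx1_\lambda$, which is a value of the Shapovalov form, can be computed using nothing but the rule for moving an $E$ past an $F$. The formula for $Fr$ respects this rule, by an identity for Gaussian binomial coefficients. Hence if $x$ is a relation, its proposed image lies in the radical of the Shapovalov form of the target. But the target is an enveloping algebra up to signs, so for large $\lambda$ this radical vanishes in the degree concerned.

Apart from standard facts about integral forms, listed in Section \ref{background}, we quote only the classical presentation of the integrable highest weight modules of a complex Kac--Moody algebra. We obtain the theorems of \cite{McG} for the positive part and the modified quantum group, over the cyclotomic integers. The same argument removes both of Lusztig's restrictions in the divisible case, as he hoped would be possible \cite[35.5.2]{L93}. We have not found this last statement in the literature.

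The closest earlier work is that of Fiebig \cite{F}. He constructs simple highest weight modules from the rank one relations alone, and for simply laced finite root systems he derives their Frobenius pull-back from the same binomial identity. Our Lemma \ref{rankone} is a form of this observation. It is also the calculation by which \cite{L93} and \cite{McG} extend $Fr$ from the positive part to the modified quantum group. What we add is that, together with nondegeneracy in the target, it already gives $Fr$ on the positive part. The change of signs in Section \ref{quasiclassical} is a standard device; compare \cite{S} and \cite[33.2]{L93}.

Section \ref{background} states the theorems, checks the rank one relations, and reduces the problem to the positive part. Section \ref{quasiclassical} proves the nondegeneracy statement, and Section \ref{theproof} puts the two together.

\section{Quantum groups and the rank one relations}
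\label{background}

Our conventions are those of \cite{L93}. Let $\A=\Z[v,v^{-1}]$, and for $n\in\Z$, $t\in\N$ put
\[
[n]=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad \qb{n}{t}=\frac{[n][n-1]\cdots[n-t+1]}{[t][t-1]\cdots[1]}\in\A .
\]
A subscript $z$ on these symbols means evaluation at $v=z$. Let $(I,\cdot)$ be a Cartan datum, and write $d_i=(i\cdot i)/2$, $a_{ij}=(i\cdot j)/d_i$ and $v_i=v^{d_i}$. Let $(X,Y)$ be a root datum of this type, with simple roots $\alpha_i$ and coroots $\check\alpha_i$. For $\lambda\in X$ we abbreviate $\langle\check\alpha_i,\lambda\rangle$ to $\lambda_i$.

We write $\ff_\A$ for the integral form of Lusztig's algebra $\ff$. It is $\N[I]$-graded and generated by the divided powers $\theta_i^{(n)}$. We write $\Ud_\A$ for the integral form of the modified quantum group, generated by the $E_i^{(n)}1_\lambda$ and $F_i^{(n)}1_\lambda$ with $n\geq 0$. Their specializations to a commutative $\A$-algebra $R$ are ${}_R\ff$ and ${}_R\Ud$. An element $x\in{}_R\ff$ gives multipliers $x^+$ and $x^-$ of ${}_R\Ud$, on replacing $\theta_i^{(n)}$ by $E_i^{(n)}$ and by $F_i^{(n)}$. We need three facts about these algebras.

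First, the quantum Serre relations hold \cite[1.4.3]{L93}: for $i\neq j$ and $n=1-a_{ij}$,
\begin{equation}
\label{serre}
\sum_{k=0}^n(-1)^k\qb{n}{k}_{v_i}\theta_i^k\theta_j\theta_i^{n-k}=0.
\end{equation}
Second, we have the \emph{rank one relations} \cite[23.1.3]{L93}:
\begin{equation}
\label{commute}
\begin{split}
E_i^{(a)}F_j^{(b)}1_\lambda&=F_j^{(b)}E_i^{(a)}1_\lambda\qquad(i\neq j),\\
E_i^{(a)}F_i^{(b)}1_\lambda&=\sum_{t=0}^{\min(a,b)}\qb{a-b+\lambda_i}{t}_{v_i}F_i^{(b-t)}E_i^{(a-t)}1_\lambda .
\end{split}
\end{equation}
Third, $\ff_\A$ is a free $\A$-module \cite[14.4]{L93}, and for each $\lambda\in X$ there is a triangular decomposition \cite[23.2.2]{L93}:
\begin{equation}
\label{triangular}
{}_R\ff\otimes_R{}_R\ff\xrightarrow{\ \sim\ }{}_R\Ud1_\lambda,\qquad x\otimes y\mapsto x^-y^+1_\lambda .
\end{equation}

Repeated use of \eqref{commute} turns any product of divided powers into a combination of products in which every $F$ is to the left of every $E$. Indeed, each step lowers the sum of $ab$ over all pairs of factors with $E_i^{(a)}$ to the left of $F_j^{(b)}$. We call this process \emph{straightening}.

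\begin{definition}
Let $\epsilon\colon{}_R\ff\to R$ be the projection to degree zero. The \emph{constant term} is the linear map $c_\lambda\colon{}_R\Ud1_\lambda\to R$ given, via \eqref{triangular}, by
\[
c_\lambda(x^-y^+1_\lambda)=\epsilon(x)\epsilon(y).
\]
The \emph{Shapovalov form} of weight $\lambda$ on ${}_R\ff$ is $(y,x)\mapsto c_\lambda(y^+x^-1_\lambda)$.
\end{definition}

Now fix a positive integer $\ell$, and $\zeta\in\C$ such that $\zeta^2$ has order $\ell$. Let $\Al=\Z[\zeta]$, and let $\ff_\ell$ and $\Ud_\ell$ be the specializations to $\Al$ along $v\mapsto\zeta$. Put $\zeta_i=\zeta^{d_i}$ and let $l_i$ be the order of $\zeta_i^2$. The target of $Fr$ is attached to a Cartan datum $(I,\circ)$ and a parameter $\xi\in\Al$. We allow either of the two choices in use.
\begin{enumerate}
\item[(a)] The \emph{nondivisible case} of \cite{McG}. Here $\ell$ is coprime to every $d_i$, so that $l_i=\ell$, and we take $i\circ j=i\cdot j$ and $\xi=\zeta^{\ell^2}$. In \cite{McG} the order of $\zeta$ is $2\ell$, so that $\xi=(-1)^\ell=(-1)^{\ell+1}\zeta^\ell$.
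\item[(b)] The general case, as in \cite[2.2.4]{L93}. Here $\ell$ is arbitrary, and we take $i\circ j=l_il_j(i\cdot j)$ and $\xi=\zeta$.
\end{enumerate}
In both cases $(I,\circ)$ has Cartan matrix $(l_ja_{ij}/l_i)$, and
\[
\xi^{(i\circ i)/2}=\zeta_i^{l_i^2}=\pm1 .
\]
This is all we shall use. The lattice $X^\sharp=\{\lambda\in X:\lambda_i\in l_i\Z\text{ for all }i\}$ carries a root datum of type $(I,\circ)$, with roots $l_i\alpha_i$ and coroots $\lambda\mapsto\lambda_i/l_i$. Let $\ff_\ell^\sharp$ and $\Ud_\ell^\sharp$ be the associated algebras, specialized to $\Al$ along $v\mapsto\xi$. We denote their divided powers by $\vartheta_i^{(n)}$, $e_i^{(n)}$, $f_i^{(n)}$, and the constant term by $c_\lambda^\sharp$. \emph{We agree that these divided powers are zero when $n$ is not an integer, and that $1_\lambda=0$ in $\Ud_\ell^\sharp$ when $\lambda\notin X^\sharp$.}

\begin{theorem}
\label{fFrob}
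There is a unique $\Al$-algebra homomorphism $Fr\colon\ff_\ell\to\ff_\ell^\sharp$ with $Fr(\theta_i^{(n)})=\vartheta_i^{(n/l_i)}$ for all $i\in I$ and $n\in\N$.
\end{theorem}

\begin{theorem}
\label{UFrob}
For every commutative $\Al$-algebra $R$ there is a unique $R$-algebra homomorphism $Fr\colon R\otimes_{\Al}\Ud_\ell\to R\otimes_{\Al}\Ud_\ell^\sharp$ such that
\begin{equation}
\label{rule}
E_i^{(n)}1_\lambda\mapsto e_i^{(n/l_i)}1_\lambda,\qquad F_i^{(n)}1_\lambda\mapsto f_i^{(n/l_i)}1_\lambda
\end{equation}
for all $i\in I$, $n\in\N$ and $\lambda\in X$. It is surjective.
\end{theorem}

Theorem \ref{fFrob} is proved in Section \ref{theproof}. Here we check that \eqref{rule} respects the rank one relations, and reduce Theorem \ref{UFrob} to Theorem \ref{fFrob}. We start with a well-known case of the $q$-Lucas theorem (cf.\ \cite[34.1.2]{L93}).

\begin{lemma}
\label{binom}
Let $z\in\C$ be such that $z^2$ has order $l$, and let $m\in\Z$, $t\in\N$. Then $\qb{lm}{t}_z$ equals $\qb{m}{t/l}_{z^{l^2}}$ if $l$ divides $t$, and is zero otherwise.
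\end{lemma}

\begin{proof}
Put $P_n(v,T)=\sum_{t\geq0}\qb{n}{t}T^t$. We must show that $P_{lm}(z,T)=P_m(z^{l^2},T^l)$. For $n\geq0$ the $q$-binomial theorem gives
\[
P_n=\prod_{k=0}^{n-1}(1+v^{n-1-2k}T),\qquad P_{-n}=P_n^{-1},
\]
so we may assume $m\geq0$. Take $v=z$ and $n=lm$. As $k$ runs over $l$ consecutive integers, $z^{-2k}$ runs over all $l$-th roots of unity. So each block of $l$ consecutive factors has product $1+cT^l$, where $c=\prod_{k=0}^{l-1}z^{lm-1-2k}=z^{l^2(m-1)}$. Finally $(1+cT^l)^m=P_m(z^{l^2},T^l)$, because $z^{l^2}=\pm1$.
\end{proof}

\begin{definition}
Consider the quiver with vertex set $X$ and arrows
\[
E_i^{(n)}\colon\lambda\to\lambda+n\alpha_i,\qquad F_i^{(n)}\colon\lambda\to\lambda-n\alpha_i\qquad(i\in I,\ n\geq1).
\]
Let $\Ut$ be its path algebra over $\Al$, modulo the relations \eqref{commute} at $v=\zeta$, where $E_i^{(0)}$ and $F_i^{(0)}$ denote trivial paths. Let $\pi\colon\Ut\to\Ud_\ell$ be the natural surjection.
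\end{definition}

Note that no relations are imposed among the $E$'s or among the $F$'s.

\begin{lemma}
\label{rankone}
The formulas \eqref{rule} define a homomorphism $\pi^\sharp\colon\Ut\to\Ud_\ell^\sharp$.
\end{lemma}

\begin{proof}
Since the simple roots of the target are the $l_i\alpha_i$, the formulas define a homomorphism on the path algebra. It clearly respects the first relation in \eqref{commute}. For the second we may assume $\lambda\in X^\sharp$. With $l=l_i$, the $t$-th term on the right is sent to
\[
\qb{a-b+\lambda_i}{t}_{\zeta_i}f_i^{((b-t)/l)}e_i^{((a-t)/l)}1_\lambda .
\]
If this is nonzero then $a\equiv b\equiv t \pmod l$. Hence $l$ divides $a-b+\lambda_i$, and so $l$ divides $t$ by Lemma \ref{binom}. Thus both sides are sent to zero unless $l$ divides $a$ and $b$. If it divides both, Lemma \ref{binom} shows that we obtain the relation \eqref{commute} of $\Ud_\ell^\sharp$ with exponents $a/l$ and $b/l$.
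\end{proof}

Let $\mathscr D$ be the free $\Al$-algebra on symbols $\tau_{i,n}$ of degree $ni\in\N[I]$, for $i\in I$ and $n\geq1$. Define surjective homomorphisms
\[
p\colon\mathscr D\to\ff_\ell,\quad\tau_{i,n}\mapsto\theta_i^{(n)},\qquad\qquad p^\sharp\colon\mathscr D\to\ff_\ell^\sharp,\quad\tau_{i,n}\mapsto\vartheta_i^{(n/l_i)} .
\]
For $x\in\mathscr D$, replacing $\tau_{i,n}$ by $E_i^{(n)}$ or by $F_i^{(n)}$ gives multipliers $x^+$, $x^-$ of $\Ut$. By straightening, \emph{the elements $x^-y^+1_\lambda$ with $x,y\in\mathscr D$ span $\Ut1_\lambda$.} By construction,
\begin{equation}
\label{images}
\pi(x^\pm u)=p(x)^\pm\pi(u),\qquad\pi^\sharp(x^\pm u)=p^\sharp(x)^\pm\pi^\sharp(u)\qquad(x\in\mathscr D,\ u\in\Ut).
\end{equation}

\begin{proof}[Proof of Theorem \ref{UFrob}, given Theorem \ref{fFrob}]
Uniqueness and surjectivity are clear, and for existence we may take $R=\Al$. By \eqref{triangular} there is a linear map $Fr\colon\Ud_\ell\to\Ud^\sharp_\ell$ sending $x^-y^+1_\lambda$ to $Fr(x)^-Fr(y)^+1_\lambda$ for $x,y\in\ff_\ell$. By \eqref{images}, $Fr\circ\pi$ and $\pi^\sharp$ agree on the spanning set above, so they are equal. As $\pi$ and $\pi^\sharp$ are homomorphisms and $\pi$ is surjective, $Fr$ is a homomorphism.
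\end{proof}

\section{The quasiclassical Shapovalov form}
\label{quasiclassical}

In this section $(I,\cdot)$ is any Cartan datum; the result will be applied to $(I,\circ)$. Let $\mathfrak g$ be the complex Kac--Moody algebra with Cartan matrix $(a_{ij})$ and Chevalley generators $\mathsf e_i,\mathsf f_i,\mathsf h_i$. Given a dominant $\lambda\in X$, let $L$ be an irreducible $\mathfrak g$-module with a highest weight vector $\eta$ such that $\mathsf h_i\eta=\lambda_i\eta$. Let $\mathscr F$ be the free $\C$-algebra on $\{\theta_i:i\in I\}$, and let $\mathscr S$ be the two-sided ideal generated by the Serre elements
\[
S_{ij}=\sum_{k=0}^n(-1)^k\binom nk\theta_i^k\theta_j\theta_i^{n-k}\qquad(i\neq j,\ n=1-a_{ij}).
\]
For $x\in\mathscr F$ we write $x(\mathsf f)$ for the result of substituting $\mathsf f_i$ for $\theta_i$, and similarly for other families of operators. The following is classical.

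\begin{theorem}[\cite{GK}; {\cite[Theorem 9.11 and Corollary 10.4]{K}}]
\label{classical}
The kernel of the map $\mathscr F\to L$, $x\mapsto x(\mathsf f)\eta$, is $\mathscr S+\sum_i\mathscr F\theta_i^{\lambda_i+1}$.
\end{theorem}

Now make $\C$ an $\A$-algebra by $v\mapsto\xi$, and suppose that $\xi_i=\xi^{d_i}$ is $\pm1$ for every $i$. Such a specialization is called \emph{quasiclassical}. We then have
\begin{equation}
\label{signs}
[m]_{\xi_i}=\xi_i^{m-1}m,\qquad\qb{n}{k}_{\xi_i}=\xi_i^{k(n-k)}\binom nk .
\end{equation}
In particular $[m]_{\xi_i}\neq0$ for $m>0$, so the natural map $\mathscr F\to{}_\C\ff$ is surjective.

\begin{prop}
\label{nondegenerate}
Let $x\in{}_\C\ff$ be homogeneous of degree $\nu=\sum_i\nu_ii$, and let $\lambda\in X$ satisfy $\lambda_i\geq\nu_i$ for all $i$. If $c_\lambda(y^+x^-1_\lambda)=0$ for all $y\in{}_\C\ff$, then $x=0$.
\end{prop}

When all $\xi_i=1$ this is just Theorem \ref{classical} together with the irreducibility of $L$. In general we must insert some signs.

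\begin{proof}
Note that $\xi^{i\cdot j}=\xi_i^{a_{ij}}$ is a sign, equal to $1$ if $i=j$. Choose a total order on $I$. Let $s\colon\Z[I]\times\Z[I]\to\{\pm1\}$ be the bicharacter with $s(i,j)=\xi^{i\cdot j}$ for $i<j$, and $s(i,j)=1$ for $i\geq j$. Then $s(i,j)s(j,i)=\xi_i^{a_{ij}}$ for all $i,j$.

We have $L=\bigoplus_{\mu\in\N[I]}L_\mu$, where $L_\mu$ is spanned by the vectors $\mathsf f_{i_1}\cdots\mathsf f_{i_k}\eta$ with $i_1+\dots+i_k=\mu$. Define operators on $L$ by
\[
E_i=\xi_i^{\lambda_i-1}s(\mu,i)\,\mathsf e_i,\qquad F_i=s(i,\mu)\,\mathsf f_i\qquad\text{on }L_\mu .
\]
On $L_\mu$ the element $\mathsf h_i$ acts by $m=\lambda_i-\sum_ja_{ij}\mu_j$, and $s(\mu,i)s(i,\mu)=\xi_i^{\lambda_i-m}$. Hence on $L_\mu$
\[
E_iF_j-F_jE_i=\xi_i^{\lambda_i-1}s(\mu,i)s(j,\mu)s(j,i)\,[\mathsf e_i,\mathsf f_j]=\delta_{ij}\,\xi_i^{m-1}m=\delta_{ij}[m]_{\xi_i},
\]
which is \eqref{commute} for $a=b=1$.

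Lift $x$ to an element of $\mathscr F$ of degree $\nu$, again called $x$, and let $y\in\mathscr F$ be a monomial of degree $\nu$. The steps which straighten $y^+x^-1_\lambda$ are therefore valid for $y(E)x(F)\eta$ too. Every nonconstant term they produce ends in some $E_i$, and so kills $\eta$. Thus
\[
y(E)x(F)\eta=c_\lambda(y^+x^-1_\lambda)\,\eta=0 .
\]
So $x(F)\eta\in L_\nu$ is killed by all monomials of degree $\nu$ in the $\mathsf e_i$, and the submodule it generates does not contain $\eta$. Since $L$ is irreducible, $x(F)\eta=0$.

Let $\sigma$ be the linear involution of $\mathscr F$ which multiplies $\theta_{i_1}\cdots\theta_{i_k}$ by $\prod_{a<b}s(i_a,i_b)$. Then $\sigma(x)(\mathsf f)\eta=x(F)\eta=0$. As $\nu_i\leq\lambda_i$ for all $i$, Theorem \ref{classical} gives $\sigma(x)\in\mathscr S$, that is, $x\in\sigma(\mathscr S)$. For homogeneous $u,u'$ we have $\sigma(uu')=\pm\sigma(u)\sigma(u')$, so $\sigma(\mathscr S)$ is the ideal generated by the $\sigma(S_{ij})$. Finally, with $n=1-a_{ij}$, the map $\sigma$ multiplies the $k$-th term of $S_{ij}$ by
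\[
s(i,j)^ks(j,i)^{n-k}=s(j,i)^n\,\xi_i^{k(n-1)}=s(j,i)^n\,\xi_i^{k(n-k)} .
\]
By \eqref{signs}, $\sigma(S_{ij})$ is therefore, up to sign, the left side of \eqref{serre}. Hence $x$ vanishes in ${}_\C\ff$.
\end{proof}

\section{The construction of $Fr$}
\label{theproof}

We return to the notation of Section \ref{background}.

\begin{proof}[Proof of Theorem \ref{fFrob}]
Since $p$ is surjective and graded, it suffices to show that $p^\sharp(x)=0$ for every homogeneous $x\in\mathscr D$ with $p(x)=0$. The theorem does not involve the root datum, so we may take the simply connected one, for which $\lambda\mapsto(\lambda_i)$ is an isomorphism $X\to\Z^I$. The element $p^\sharp(x)$ is homogeneous, say of degree $\nu$. Choose $\lambda\in X^\sharp$ with $\lambda_i/l_i\geq\nu_i$ for all $i$.

On $\Ut1_\lambda$ we have
\[
c_\lambda^\sharp\circ\pi^\sharp=c_\lambda\circ\pi .
\]
Indeed, by \eqref{images} both sides send a spanning element $u^-w^+1_\lambda$, where $u,w\in\mathscr D$, to the product of the degree zero parts of $u$ and $w$. Applying this identity to $y^+x^-1_\lambda$, for any $y\in\mathscr D$, gives
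\begin{equation}
\label{key}
c_\lambda^\sharp\bigl(p^\sharp(y)^+p^\sharp(x)^-1_\lambda\bigr)=c_\lambda\bigl(p(y)^+p(x)^-1_\lambda\bigr)=0 .
\end{equation}
As $p^\sharp$ is surjective, Proposition \ref{nondegenerate} for $(I,\circ)$ and $\xi$ shows that $p^\sharp(x)$ vanishes in $\C\otimes_{\Al}\ff_\ell^\sharp$. Since $\ff_\ell^\sharp$ is a free $\Al$-module, $p^\sharp(x)=0$.
\end{proof}

\begin{remark}
The freeness of $\ff_\A$ comes from the canonical basis, and \cite{McG} relies on it as well. We use it only for the integral form of \eqref{triangular} and in the last sentence of the proof. If one is content with coefficients in $\mathbb Q(\zeta)$ it can be dispensed with, because $\mathbb Q[v,v^{-1}]$ is a principal ideal domain.
\end{remark}

\begin{remark}
Equation \eqref{key} needs no knowledge of the structure of $\ff_\ell$, since nondegeneracy is required only in the target. This is why small values of $\ell$ cause no trouble. For the same reason the method does not produce Lusztig's splitting $Fr'\colon\ff_\ell^\sharp\to\ff_\ell$, whose target is the algebra at the root of unity.
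\end{remark}

\end{document}
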